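\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{cite}
\usepackage{a4}
\usepackage[small]{titlesec}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\sa}{\mathsf{a}}
\renewcommand{\sb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\loc}{L^1_{\mathrm{loc}}}

\begin{document}
\begin{titlepage}
\vspace*{.5in}
\begin{flushleft}
{\Large\textbf{On the zeros of the partition function of the\\[8pt]
six-vertex model with domain wall boundary conditions}}
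\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1in}
\hrule
\vspace{.2in}
\noindent\textbf{Abstract}
\bigskip

The domain wall partition function $Z_N$ of the six-vertex model is studied
for complex weights. We prove that $N^{-2}\log|Z_N|$ converges in $\loc$ on
the whole space of weights, so that the zeros of $Z_N$ have a limiting
distribution. On an open set containing the antiferroelectric regime the
limit is computed, and there the zeros are spread uniformly over an elliptic
curve. The support of the limiting distribution meets the positive weights
exactly in the region $\Delta\le1$. Thus a macroscopic share of the zeros
accumulates near every point of the disordered and antiferroelectric regimes,
although the free energy is real analytic in each of them.

\vspace{.2in}
\hrule
\vfill
\end{titlepage}

\section{Introduction}

Domain wall boundary conditions (DWBC) for the six-vertex model go back to
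Korepin \cite{K}, and the corresponding partition function is given by
Izergin's determinant \cite{I,ICK}. Colomo and Pronko \cite{CP} wrote the
matrix in this determinant as a difference of two exactly solvable ones, and
obtained Fredholm determinant formulae which hold for complex weights.
For positive weights the thermodynamic limit is by now well understood. The
free energy was found in \cite{KZJ,ZJ}, and precise asymptotics were proved in
all regimes in \cite{BF,BL1,BL2,BL3,BB}. The arctic curve and its fluctuations
have been established in a wide range of weights \cite{A,LZ}, and a limit
shape theorem has been announced \cite{Bu}.

All these results rely on positivity. The theory of Yang, Lee and Fisher
\cite{YL,Fi} asks about complex weights: does the free energy exist, where do
the zeros of the partition function go, and which physical points do they
approach? For free-fermion models product formulae give the answers, and show
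that zeros may fill areas \cite{SK}. For the interacting six-vertex model the
zeros have been computed on finite tori \cite{JJZ}. With DWBC even the
existence of a limit is not clear, because the sum over configurations is
subject to cancellations of order $\ee^{N^2}$.

A configuration of the model is an orientation of the edges of the $N\times N$
square lattice with two incoming arrows at each vertex. Under DWBC the
vertical external arrows are incoming and the horizontal ones outgoing. The
three pairs of vertex states related by reversal of arrows carry weights
$\sa,\sb,\sfc$. The partition function $Z_N$ is a homogeneous polynomial of
degree $N^2$ with nonnegative coefficients, whose sum is at most $2^{N^2}$. Put
\begin{equation}
F_N=\frac{1}{N^2}\log|Z_N|\;,\qquad
\Delta=\frac{\sa^2+\sb^2-\sfc^2}{2\sa\sb}\;.
\end{equation}
Positive weights are ferroelectric if $\Delta>1$, disordered if $|\Delta|<1$,
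and antiferroelectric if $\Delta<-1$. Outside an algebraic subset of $\C^3$,
the weights are proportional to
\begin{equation}\label{par}
\sa=\sin(\lambda+\eta)\;,\qquad \sb=\sin(\lambda-\eta)\;,\qquad
\sfc=\sin2\eta\;,
\end{equation}
with $\Delta=\cos2\eta$. For these weights \cite{ICK}
\begin{equation}\label{hankel}
Z_N=(\sa\sb)^{N^2}\det\biggl[\frac{\varphi^{(j+k)}(\lambda)}{j!\,k!}
\biggr]_{j,k=0}^{N-1},\qquad
\varphi(\lambda)=\cot(\lambda-\eta)-\cot(\lambda+\eta)\;.
\end{equation}

Our aim is to take the thermodynamic limit of \eqref{hankel} without any
positivity assumption. The first result is that the limit exists.

\begin{theorem}\label{T1}
\textup{(i)} For every complex $\eta$ with $\Delta\notin[-1,1]$, the functions
$\lambda\mapsto F_N$ converge in $\loc(\C)$.
\textup{(ii)} The functions $F_N$ converge in $\loc(\C^3)$ to a
plurisubharmonic function $F$.
\end{theorem}

By the Poincar\'e--Lelong formula, the zero divisor of $Z_N$ divided by $N^2$
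then converges to the positive current
$\mathcal T=\frac{\ii}{\pi}\partial\bar\partial F$. Likewise, in case (i) the
zeros in the $\lambda$-plane have a limiting distribution.

To state the second result, set $x=\ee^{2\ii(\lambda-\eta)}$ and
$q=\ee^{4\ii\eta}$. The condition $\Delta\notin[-1,1]$ means $|q|\ne1$.
Reversing the signs of $\lambda$ and $\eta$ does not change $F_N$, so we may
take $|q|<1$. Let $\theta(z)=(z;q)_\infty(q/z;q)_\infty$. The function
\begin{equation}
G(z)=\log\left|\frac{\theta(z/x)}{\theta(z)}\right|
-\frac{\log|x|}{\log|q|}\,\log|z|
\end{equation}
satisfies $G(qz)=G(z)$. Let $\cE$ be the open set of pairs $(q,x)$, with
$x\notin q^\Z$, for which $G$ has a regular value $g$ with the following
property. The set $\{G>g\}$ is the union of the images $q^kV$ of an annular
domain $V\ni1$ surrounding the origin, and $x$ lies in the annular domain $U$
between $V$ and $q^{-1}V$.

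\begin{theorem}\label{T2}
The set $\cE$ contains the antiferroelectric regime. On $\cE$ both limits in
Theorem~\ref{T1} are equal to
\begin{equation}\label{Fell}
\log|2\sa\sb|+\log\left|\frac{(q;q)_\infty^2}{\theta(1/x)}\right|
-\frac{\log|x|\,\log|qx|}{2\log|q|}\;.
\end{equation}
Hence, for fixed $q$, the zeros in $\cE$ have the constant asymptotic density
$N^2/(2\pi\log|q|^{-1})$ per unit area in the plane of $\log x$.
\end{theorem}

The third result says which physical weights the zeros approach.

\begin{theorem}\label{T3}
A point $(\sa,\sb,\sfc)$ with positive coordinates lies in the support of
$\mathcal T$ if and only if $\Delta\le1$.
\end{theorem}

In other words, every complex neighbourhood of such a point with $\Delta\le1$
contains a piece of the hypersurface $Z_N=0$ of volume of order $N^2$. This
includes the ice point. It also includes the free-fermion points, although
$Z_N$ has no zeros with $\sfc\neq0$ on the surface $\Delta=0$ itself. In this
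model, therefore, accumulation of zeros is not confined to the phase
transitions. The closest earlier indications are the theta function factor in
the antiferroelectric asymptotics \cite{BL3} and the oscillating corrections in
the disordered regime \cite{BF}, both established for real parameters.

The proof of Theorem~\ref{T1} starts from the splitting used in \cite{CP}.
In Section~2 we deduce from a theorem of Karp and Purbhoo \cite{KP} that the
determinant cannot be much smaller than its large minors, except at atypical
points. This allows us to replace it, in Section~3, by a positive regularized
determinant. In Section~4 we show that the latter has a limit, by proving a
maximum principle for fields of ultrametric norms on an elliptic curve. The
passage from exponentially varying Hermitian norms to ultrametric ones is
borrowed from \cite{Pa,KNPS}. Sections~5 and~6 prove Theorems~\ref{T2}
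and~\ref{T3}. The extremal problems for inner radii which appear there are
familiar from Pad\'e approximation \cite{St,Bus}. Some estimates are deferred
to the Appendix.

\section{The determinant and its minors}

Let $q\ne0,1$, and let $M_N(x)$ be the $N\times N$ matrix of the coefficients
of $(z-x)^j(w-1)^k$, $0\le j,k<N$, in the Taylor series of
\begin{equation}
\cK(z,w)=\frac1{z-w}-\frac1{qz-w}\;.
\end{equation}
Put $D_N=\det M_N$ and $u_N=N^{-2}\log|D_N|$. For $z=x\ee^{2\ii s}$ and
$w=\ee^{2\ii t}$ we have $\varphi(\lambda+s-t)=2\ii w\,\cK(z,w)$. A change of
variables acts on Taylor coefficients by triangular matrices, so
\eqref{hankel} becomes
\begin{equation}\label{ZD}
|Z_N|=|2\sa\sb|^{N^2}\,|x|^{N(N-1)/2}\,|D_N(x)|\;.
\end{equation}

We shall use the standard compactness properties of subharmonic functions
\cite[Sect.~3.2]{Ho}. A sequence which is locally bounded above, and does not
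tend to $-\infty$ locally uniformly, has a subsequence converging in $\loc$.
Convergence in $\loc$ implies convergence in $W^{1,1}_{\mathrm{loc}}$. It also
implies Hartogs' inequality: if $v_N\to v$, then
$\limsup\max_K(v_N-h)\le\max_K(v-h)$ for compact $K$ and continuous $h$. Since
$Z_N=\sfc^{N^2}$ at $x=1$, every subsequence of $F_N$, and hence of $u_N$, has
a convergent subsequence. This is so both for fixed $q$ and, for $F_N$, on
$\C^3$. What has to be proved is uniqueness of the limit.

The first tool compares an alternant with its confluent limit.

\begin{lemma}\label{L1}
Let $f_1,\dots,f_N$ be polynomials, and let
\[
W(z_1,\dots,z_N)=\frac{\det[f_i(z_j)]}{\prod_{i<j}(z_j-z_i)}\;,\qquad
W(t,\dots,t)=\kappa\prod_{l=1}^n(t-t_l)\;.
\]
If $|z_j-t|\le r$ for all $j$, then
\begin{equation}\label{KPineq}
|W(z_1,\dots,z_N)|\le|\kappa|\prod_{l=1}^n\bigl(|t-t_l|+2r\bigr)
\le\ee^{2n\sqrt r}\max_{|t'-t|=\sqrt r}|W(t',\dots,t')|\;.
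\end{equation}
\end{lemma}

\begin{proof}
We may assume that the $f_i$ are independent, that $t=0$, and, by continuity,
that no $t_l$ vanishes. Let $p_\mu$ be the Pl\"ucker coordinates of the span of
the $f_i$ in the basis $z^k/k!$, indexed by partitions. Then
\[
W=\sum_\mu \frac{p_\mu\,s_\mu(z)}{\prod_i(\mu_i+N-i)!}\;,
\]
where $s_\mu$ are the Schur polynomials. By \cite[Theorem 1.3(v)]{KP}, up to a
common factor the $p_\mu$ are the eigenvalues of the operators
\[
\sum_{X\subset\{1,\dots,n\},\ |X|=|\mu|}\ \
\sum_{\sigma\in S_X}\chi^\mu(\sigma)\,\sigma\prod_{l\notin X}(-t_l)
\]
on a common eigenvector in an irreducible representation of $S_n$. Here
$\chi^\mu$ is the irreducible character; let $f^\mu$ be its dimension. The sum
over $\sigma$ is $|\mu|!/f^\mu$ times an orthogonal projector. Fixing the
common factor by $\mu=\emptyset$, we get
\[
\frac{|p_\mu|}{\prod_i(N-i)!}\le|\kappa|\,\frac{|\mu|!}{f^\mu}\,
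e_{n-|\mu|}\bigl(|t_1|,\dots,|t_n|\bigr)\;,
\]
with $e_k$ the elementary symmetric polynomials. The hook-content formula gives
\[
|s_\mu(z)|\le r^{|\mu|}\,\frac{f^\mu}{|\mu|!}\prod_i
\frac{(\mu_i+N-i)!}{(N-i)!}\;.
\]
As $k$ has at most $2^k$ partitions, the first inequality follows. The second
follows from $|t_l|+2r\le(1+2\sqrt r)\max(|t_l|,\sqrt r)$ and Jensen's formula.
\end{proof}

Write $\|\Lambda^nM\|$ for the product of the $n$ largest singular values of
$M$.

\begin{lemma}\label{L2}
Let $x\ne0,1,1/q$, and suppose that $u_N\to u$ in $\loc$ along a subsequence
$\mathcal N$. For $\varepsilon>0$ put $N'=\lceil(1+\varepsilon)N\rceil$ and
\[
m(\varepsilon)=\limsup_{N\in\mathcal N}\frac1{N^2}
\log\max_{N\le n\le N'}\|\Lambda^nM_{N'}(x)\|\;.
\]
Then $\limsup_{\varepsilon\to0}m(\varepsilon)\le u(x)$.
\end{lemma}

\begin{proof}
The inhomogeneous determinant
\begin{equation}\label{inh}
D_N(\mathbf z;\mathbf w)=
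\frac{\det[\cK(z_i,w_j)]}{\prod_{i<j}(z_j-z_i)(w_j-w_i)}
\end{equation}
is homogeneous of degree $-N^2$, and equals $D_N(x)$ when all $z_i=x$ and all
$w_j=1$. After multiplication by $\prod_{i,j}(z_i-w_j)(qz_i-w_j)$ it is, in
each group of variables, a function as in Lemma~\ref{L1} with $n\le N^2$. Let
$\exp\{N^2d_N(r)\}$ be the maximum of its modulus over $|z_i-x|\le r$,
$|w_j-1|\le r$. Applying \eqref{KPineq} to $\mathbf w$ and then to
$\mathbf z$, we obtain for small $r$
\[
d_N(r)\le\max_{|x'-x|\le C\sqrt r}u_N(x')+C\sqrt r\;.
\]
Hartogs' inequality and upper semicontinuity give
$\limsup_{r\to0}\limsup_{\mathcal N}d_N(r)\le u(x)$.

By the Cauchy--Binet formula, an $N\times N$ minor of $M_{N'}$ is the
coefficient of a product $s_\mu(\mathbf z-x)\,s_\nu(\mathbf w-1)$ in
\eqref{inh}, with $|\mu|,|\nu|\le N(N'-N)$. Schur polynomials are orthonormal
on the unit torus for the Weyl measure, so this minor is at most
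$r^{-2N(N'-N)}\exp\{N^2d_N(r)\}$. The entries of $M_{N'}$ are at most
$\ee^{CN}$, and the Laplace expansion bounds the larger minors. Hence
\[
m(\varepsilon)\le\limsup_{\mathcal N}d_N(r)+2\varepsilon\log(1/r)+C\varepsilon\;.
\]
Let $\varepsilon\to0$ and then $r\to0$.
\end{proof}

\section{The regularized determinant}

In this section and the next, $|q|<1$ and $x\notin q^\Z$ are fixed. Define
\[
TR(z)=R(z)-R(qz)\;,
\]
and let $J_mR$ be the vector of the first $m$ Taylor coefficients of $TR$ at
$x$. For $p(z)=\sum_{j<N}c_j(z-1)^{-j-1}$ we have $J_Np=M_Nc$. We regularize
$M_N$ by allowing the function $p$ to have further singularities in very small
holes.

Choose $w_0$ so that the orbits $q^\Z$, $q^\Z x$, $q^\Z w_0$ are distinct, and
a circle $|z|=R_0$ which avoids them. For a large integer $L$ put
$R_\pm=R_0|q|^{\mp L}$, $\rho=|q|^{L^2}$ and $\D(w)=\{|z-w|\le\rho|w|\}$. The
annulus $R_-<|z|<R_+$ contains $2L$ points of each of the three orbits. Remove
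from it the discs $\D(w)$ around all these points except $w=1$, and call the
resulting domain $\Omega$. Let $\Gamma=\partial\Omega\setminus\partial\D(x)$
and $\cL=L^2(\Gamma)$, each circle having total measure one.

Let $\mathcal H_n$ be the space of functions $R$ on $\Omega$ which
are holomorphic except for a pole of order at most $n$ at $1$, are of Hardy
class $H^2$ near $\partial\Omega$, and are such that $TR$ continues
holomorphically into $\D(x)$. By Cauchy's formula $R=p+h$, where $p$ is the
principal part at $1$ and $h$ is a square-summable combination of the functions
\begin{equation}\label{basis}
\Bigl(\frac z{R_+}\Bigr)^{j-1},\qquad\Bigl(\frac{R_-}z\Bigr)^j,\qquad
e_{w,j}\quad(w\ne x,qx)\;,\qquad e_{x,j}+e_{qx,j}\;.
\end{equation}
Here $j\ge1$, $e_{w,j}=(\rho w/(z-w))^j$, and $w$ runs over the centres of the
holes. Note that $T(e_{x,j}+e_{qx,j})=e_{qx,j}(z)-e_{x,j}(qz)$ is regular near
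$x$. Declare the functions \eqref{basis} orthonormal, call their closed span
$H$, and give $\mathcal H_n$ the norm $(\|p\|_\cL^2+\|h\|_H^2)^{1/2}$. The
coefficients of $h$ are Fourier coefficients of $R$ on $\Gamma$. Therefore this
norm is equivalent to $\|R\|_\cL$, uniformly in $n$.

Let $Q_n$ be the map $c\mapsto p|_\Gamma$ from $\C^n$ to $\cL$, regard $J_m$ as
an operator on $\mathcal H_n$, and define
\begin{equation}
\cD_{n,m}=\det(Q_n^*Q_n)\,\det(J_mJ_m^*)\;,\qquad\cD_N=\cD_{N,N}\;.
\end{equation}

\begin{proposition}\label{P1}
For each large $L$, the limit $\phi_L(x)=\lim(2N^2)^{-1}\log\cD_N$ exists.
\end{proposition}

This is proved in Section~4. Let us show here that it implies
Theorem~\ref{T1}. With $Q=Q_N$ and $B=J_N|_H$ we have
$J_NJ_N^*=M_N(Q^*Q)^{-1}M_N^*+BB^*$. Choose orthonormal bases in which $BB^*$
and $Q^*Q$ are diagonal, with entries $b_i^2$ and $g_j^2$. The Cauchy--Binet
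formula gives
\[
\cD_N=\sum_{|I|=|I'|}\bigl|\det(M_N)_{I,I'}\bigr|^2
\prod_{i\notin I}b_i^2\prod_{j\notin I'}g_j^2\;.
\]
Consequently
\begin{equation}\label{sandwich}
|D_N|\le\cD_N^{1/2}\le
2^N\max_k\|\Lambda^{N-k}M_N\|\,\|\Lambda^kB\|\,\|\Lambda^kQ\|\;.
\end{equation}

There is $c_0>0$, independent of $L$, such that on $|z-x|\le c_0$ the image
under $T$ of the $j$-th member of a family in \eqref{basis} is bounded by
$2\kappa^{j-1}$. Here $\kappa=|q|^L/c_0$ for the first two families, and
$\kappa=\rho/c_0$ for the others, of which there are fewer than $6L$. This
bound exceeds $\ee^{-s}$ for at most $C(L+s/L)$ basis elements. By Cauchy's
estimates, the $k$-th singular value of $B$ is at most $\ee^{CN-cLk}$ once
$N\ge N_0(L)$. The same holds for $Q$: the function $p$ is bounded by
$\ee^{CN}|c|$ away from a fixed neighbourhood of $1$, so its Fourier
coefficients on $\Gamma$ decay at the same rates. Thus, with $C,c>0$
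independent of $L$,
\begin{equation}\label{decay}
\|\Lambda^kB\|\,\|\Lambda^kQ\|\le\ee^{CNk-cLk^2}\;.
\end{equation}

Now let $u_N\to u$ in $\loc$ and almost everywhere along a subsequence. The
first inequality in \eqref{sandwich} gives $u(x)\le\liminf_L\phi_L(x)$ for
almost every $x$. Apply the second at size $N'$, and treat $k\le N'-N$ and
$k>N'-N$ separately. By \eqref{decay},
\[
(1+\varepsilon)^2\phi_L(x)\le
\max\bigl\{m(\varepsilon)+C\varepsilon,\ C-cL\varepsilon^2\bigr\}\;.
\]
Let $L\to\infty$ and then $\varepsilon\to0$. Lemma~\ref{L2} gives
$\limsup_L\phi_L(x)\le u(x)$. Hence
\begin{equation}\label{ulim}
u(x)=\lim_{L\to\infty}\phi_L(x)\qquad\text{for almost every }x\;.
\end{equation}
The right side does not depend on the subsequence, which proves
Theorem~\ref{T1}(i).

For (ii), use $\lambda$, $\eta$ and a scale factor as local coordinates outside
a null set of $\C^3$. Suppose that a subsequence of $F_N$ converges in
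$\loc(\C^3)$. By Fubini's theorem a further subsequence converges on almost
every slice $\eta=\mathrm{const}$. By (i), the limit is then determined almost
everywhere. This proves (ii).

\section{The limit of the regularized determinant}

We turn to Proposition~\ref{P1}. From now on constants may depend on $L$. Let
$\cV=\ker J_N\subset\mathcal H_{N+1}$. Let $\alpha_N$ and $\beta_N$ be the
norms of two functionals on $\cV$: the coefficient of $(z-1)^{-N-1}$ in $R$,
and the coefficient of $(z-x)^N$ in $TR$. Computing Gram determinants by
successive orthogonalization, we find
\[
\cD_{N+1,N}=\cD_{N,N}/\alpha_N^2\;,\qquad
\cD_{N+1,N+1}=\cD_{N+1,N}\,\beta_N^2\;.
\]
It is therefore enough to prove that $N^{-1}\log\alpha_N$ and
$N^{-1}\log\beta_N$ converge. For this purpose we may give $\cV$ the equivalent
norm of $\cL$, and we do so.

The idea is to regard an element of $\cV$ as a vector-valued function on the
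elliptic curve $\C^*/q^\Z$. Let $\Sigma$ be this curve with the image of
$\D(w_0)$ removed. We call the images of $1$ and $x$ the \emph{centres}. The
images of $\partial\D(1)$, $\partial\D(x)$, $\partial\D(w_0)$ and $|z|=R_0$ are
four disjoint circles, which we call \emph{walls}.

At a point $z$ of $\Sigma$ which is not a centre and not on a wall, define the
\emph{coordinates} of $R\in\cV$ as follows. For $z\in\D(1)$ there is one
coordinate, $R(z)$. For $z\in\D(x)$ there is one coordinate, $TR(z)$. Over the
rest of $\Sigma$ they are the $2L$ numbers $R(q^kz)$ with $q^kz\in\Omega$,
except that for $z$ near $\D(x)$ we replace $R(z)$ by $TR(z)$. Changes between
these local systems of coordinates are constant invertible integer matrices.
Denote the vector of coordinates by $R[z]$.

Near a wall the coordinates are of two kinds. A \emph{through} coordinate
continues holomorphically across the wall. An \emph{ending} coordinate exists
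on one side only, and is the value of $R$ at a point near $\Gamma$. The walls
$\partial\D(1)$ and $\partial\D(x)$ have one through coordinate each, the wall
$|z|=R_0$ has $2L-1$, and $\partial\D(w_0)$ has none. Away from walls, all
coordinates count as through. A vector or covector is called through if its
ending components vanish.

For a covector $\ell$ put
\[
\|\ell\|_z=\sup\bigl\{|\ell(R[z])|:\ R\in\cV,\ \|R\|_\cL\le1\bigr\}\;.
\]
This is a Hermitian norm. Its dual norm on vectors is
$\|v\|_z=\min\{\|R\|_\cL:R[z]=v\}$, and both extend to exterior powers. The
following properties are proved in the Appendix.

\begin{lemma}\label{L3}
Each point of $\overline\Sigma$ other than the centres has a neighbourhood $O$
on which the following hold, with constants independent of $N$.

\textup{(a)} $\|\ell\|_z\ge\ee^{-CN}|\ell|$ for all covectors, and
$\|\ell\|_z\le\ee^{CN}|\ell|$ for through covectors.

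\textup{(b)} For a through covector $\ell\neq0$, the function $\log\|\ell\|_z$
is $CN$-Lipschitz.

\textup{(c)} The unit covector $e^*$ and the unit vector $e$ of an ending
coordinate satisfy $\|e^*\|_z,\|e\|_z\le C_\delta\,\ee^{CN\delta}$, where
$\delta>0$ is the distance from $z$ to the wall.

\textup{(d)} If $\omega$ is in an exterior power of the through covectors, then
$\log\|\omega\|_z$ is subharmonic on $O$. If $\nu\ne0$ is in an exterior power
of the through vectors, there is a subharmonic function on $O$, at most
$CN+\log|\nu|$, which differs from $\log\|\nu\|_z$ by $O(1)$ locally uniformly
off the wall.

Moreover:

\textup{(e)} Let $A_N(z)$ be the norm of the functional
$R\mapsto(z-1)^{N+1}R(z)$ for $|z-1|\le\rho/2$, so that $A_N(1)=\alpha_N$. Then
$\log A_N=O(N)$, and both $\log A_N$ and $-\log A_N$ are within $O(1)$ of
subharmonic functions. The same holds near $x$ for the functional
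$R\mapsto(z-x)^{-N}TR(z)$, whose norm at $x$ is $\beta_N$.
\end{lemma}

Take a sequence $N_i$ along which $N^{-1}\log\alpha_N\to\alpha$ and
$N^{-1}\log\beta_N\to\beta$, and a nonprincipal ultrafilter. Consider sequences
of complex numbers with $|t_i|\le\ee^{CN_i}$, and put $|t|=\lim|t_i|^{1/N_i}$,
the limit being along the ultrafilter. Modulo those with $|t|=0$, these
sequences form a complete ultrametric field $\mathbb F$.

Write the norm at size $N_i$ as $|Y_i(z)\ell|$, with $Y_i(z)$ a positive
matrix. By (a) and (c), the $Y_i(z)$ define an invertible matrix $Y(z)$ over
$\mathbb F$. The limit of the $N_i$-th roots of the norms is the ultrametric
norm $\max_j|(Y(z)\ell)_j|$, which we again denote by $\|\ell\|_z$. The same is
true for dual norms and exterior powers. On a wall we define $\|\cdot\|_z$ in
the same way, for through covectors only. The limit has three properties.

\begin{enumerate}
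\item[(B)] For through covectors $\ell\ne0$, $\log\|\ell\|_z$ is
$C$-Lipschitz on $O$.
\item[(C)] As $z$ tends to a point $z_0$ of a wall from either side,
$\|\ell\|_z$ converges to
$\max(\|\ell_{\mathrm t}\|_{z_0},|\ell_{\mathrm e}|)$. Here $\ell_{\mathrm t}$
and $\ell_{\mathrm e}$ are the through and ending parts, and the ratio tends
to $1$ uniformly in $\ell$.
\item[(D)] For nonzero $\omega$ and $\nu$ in exterior powers of the through
covectors and vectors, $\log\|\omega\|_z$ and $\log\|\nu\|_z$ are continuous
and subharmonic on $O$.
\end{enumerate}
Property (B) is the limit of (b). For (C), the limit of (c) gives
$\|e^*\|_z,\|e\|_z\le\ee^{C\delta}$. Hence
$\|\ell_{\mathrm e}\|_z\le\ee^{C\delta}|\ell_{\mathrm e}|$ and
$|\ell_{\mathrm e}|\le\ee^{C\delta}\|\ell\|_z$, and the ultrametric inequality
gives (C). Continuity in (D) follows from (B) and (C). By (b), the subharmonic
functions in (d), divided by $N_i$, converge locally uniformly off the wall.
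They are also uniformly bounded above. So the sub-mean inequality passes to the
limit for circles centred off the wall, and then by continuity for all circles.

Take now a second sequence, with limits $\alpha',\beta'$, field $\mathbb F'$
and norms $\|\cdot\|'_z$. The essential point is that (B), (C) and (D) no
longer contain $N$, so the two families of norms can be compared. Both fields
contain $\mathbb Q$ with the trivial absolute value. Hence they embed
isometrically in a common complete field $\mathbb G$ (a point of the spectrum
of their completed tensor product provides one \cite{Be}). Use the matrices
$Y(z)$ and $Y'(z)$ to define norms over $\mathbb G$.

The three properties survive this extension. Indeed, for every $\kappa<1$, a
finite-dimensional $\mathbb F$-subspace of $\mathbb G$ has a basis $g_i$ with
$|\sum t_ig_i|\ge\kappa\max|t_ig_i|$ for all $t_i\in\mathbb F$
\cite[Sect.~2.6]{BGR}. Write $\omega=\sum g_i\omega_i$ with $\omega_i$ defined
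over $\mathbb F$. Then $\log\|\omega\|_z$ is within $|\log\kappa|$ of
$\max_i(\log|g_i|+\log\|\omega_i\|_z)$, uniformly in $z$. The same applies to
$\ell$ and $\nu$.

By the Smith normal form, the two norms at $z$ have a common orthogonal basis
$\ell_j$. Order the numbers
$d_j(z)=\log(\|\ell_j\|_z/\|\ell_j\|'_z)$ decreasingly. We shall prove that
$d_1\le0$.

In the punctured disc $\D(1)$ there is a single coordinate, so $d_1$ is
harmonic by (D). By (e) it is bounded, and its mean over small circles is
$\alpha-\alpha'$. It therefore extends harmonically to the centre, with this
value. In the same way it extends to $x$ with value $\beta-\beta'$. Put
$d_j^+=\max(d_j,0)$, and $d_j^+=0$ where there are fewer than $j$ coordinates.
By (B) and (C), these functions are continuous on $\overline\Sigma$ and vanish
on $\partial\Sigma$.

Suppose that $d=\max d_1^+>0$. Let $k$ be the largest index for which the
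closed set $Z=\{d_k^+=d\}$ is nonempty. We claim that $Z$ is open. At a centre
this follows from harmonicity. At any other point $z_0\in Z$, let
$\omega=\ell_1\wedge\dots\wedge\ell_k$, and let $\nu$ be the exterior product of
the corresponding dual vectors. If $z_0$ is on a wall, these are through
covectors and vectors. We show that near $z_0$
\begin{equation}\label{gap}
d_1(z)+\dots+d_k(z)=\log\|\omega\|_z+\log\|\nu\|_z'\;.
\end{equation}

Denote the left side by $s_1(z)$. It is the largest exponent for the pair of
norms on the $k$-th exterior power. By the choice of $k$ and by (C), near $z_0$
it exceeds all the other exponents $s_j(z)$ by a fixed $\gamma>0$. Normalize
$\omega$ and $\nu$ so that at $z_0$
\[
\langle\omega,\nu\rangle=1\;,\qquad\|\omega\|'=\|\nu\|'=1\;,\qquad
\|\omega\|=\|\nu\|^{-1}=\ee^{s_1}\;.
\]
At a nearby point $z$ off the wall, the equalities for norms hold up to factors
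$\ee^{\pm\epsilon}$, where $\epsilon<\gamma/3$. Let $\omega_j$ and $\nu_j$ be
the components in a common orthogonal basis at $z$, normalized for
$\|\cdot\|'_z$, and in its dual basis. For $j\ge2$ we then have
$|\omega_j|\le\ee^\epsilon$ and $|\nu_j|\le\ee^{\epsilon-\gamma}$. Since
$\sum\omega_j\nu_j=1$, it follows that $|\omega_1\nu_1|=1$. It also follows
that the maxima
\[
\|\omega\|_z=\max_j|\omega_j|\ee^{s_j}\;,\qquad\|\nu\|'_z=\max_j|\nu_j|
\]
are both attained at $j=1$. This proves \eqref{gap} off the wall, and by
continuity on it.

By (D), the function \eqref{gap} is subharmonic. It is at most $kd$, with
equality at $z_0$, so it is constant near $z_0$. Thus $Z$ is open, and so it is
all of the connected surface $\Sigma$. This contradicts the vanishing of
$d_k^+$ on $\partial\Sigma$.

Hence $d_1\le0$, which gives $\alpha\le\alpha'$ and $\beta\le\beta'$. By
symmetry these are equalities. Proposition~\ref{P1} follows, with
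$\phi_L=(\beta-\alpha)/2$, and the proof of Theorem~\ref{T1} is complete.

\section{The elliptic phase}

Let us prove Theorem~\ref{T2}. Antiferroelectric weights correspond to
$0<q<1$ and $1<x<1/q$. In this case $G(z)+G(x/\bar z)$ is constant. Hence $G$
takes one and the same value $g$ on the circles $|z|=\sqrt{qx}$, $\sqrt x$ and
$\sqrt{x/q}$. Take for $V$ and $U$ the two annuli between them. The maximum
principle and Hopf's lemma show that $(q,x)\in\cE$.

For any $(q,x)\in\cE$, the functions $G-g$ and $g-G$ are the Green functions of
$V$ and $U$, with poles at $1$ and $x$. Let $r_V$ and $r_U$ be the
corresponding inner radii, and put $[z]=z^{-1/2}\theta(z)$. Expanding $G$ at
the two poles, we find
\begin{equation}
\tilde u:=-\frac12\log(r_Ur_V)
=\log\left|\frac{(q;q)^2_\infty}{[x]}\right|-\frac12\log|x|
-\frac{\log^2|x|}{2\log|q|}\;.
\end{equation}
In view of \eqref{ZD}, formula \eqref{Fell} is equivalent to
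$u=\tilde u$, where $u=\lim u_N$.

We compare $\cK$ with the kernel
\[
\tilde\cK(z,w)=-\frac{(q;q)^2_\infty\,\theta(-z/w)}{w\,\theta(-1)\,\theta(z/w)}\;.
\]
It changes sign under $z\mapsto qz$, and has the same singular parts as $\cK$
at $z=w$ and $qz=w$. Both kernels are holomorphic on $U\times V$. Their
difference is holomorphic near $\overline U\times\overline V$, because
$q^k\overline U$ meets $\overline V$ only for $k=0,1$. The confluent case of
the Frobenius determinant formula \cite{Fr} gives, for the Taylor determinant
of $\tilde\cK$,
\[
|\tilde D_N|=\left|\frac{(q;q)^2_\infty}{[x]}\right|^{N^2}|x|^{-N(N-1)/2}
\left|\frac{[-x^N]}{[-1]}\right|\;.
\]
The function $\log|[y]|+\log^2|y|/(2\log|q|)$ is invariant under $y\mapsto qy$,
and has only logarithmic singularities. By the Borel--Cantelli lemma,
$N^{-2}\log|\tilde D_N|\to\tilde u$ for almost every $x$. Fix such an $x$.

For small $\delta>0$ let $U_\delta\subset U$ and $V_\delta\subset V$ be the
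sets where $|G-g|>\delta$. Their inner radii are $r_U\ee^{-\delta}$ and
$r_V\ee^{-\delta}$. In the Bergman spaces of $U_\delta$ and $V_\delta$ choose
orthonormal bases whose $j$-th elements vanish to order $j$ at $x$ and $1$.
Expanding the kernels in these bases, we factorize their $n\times n$ Taylor
matrices as
\[
M_n=P_UXP_V^{t}\;,\qquad\tilde M_n=P_U\tilde XP_V^{t}\;,\qquad
\|X\|,\|\tilde X\|\le C_\delta\;.
\]
The matrices $P_U$ and $P_V$ are triangular, with norms at most $\ee^{Cn}$. By
the Schwarz lemma on $U_{2\delta}$, the $j$-th diagonal entry of $P_U$ is at
most $C_\delta(r_U\ee^{-2\delta})^{-j}$, and similarly for $P_V$. Therefore
\begin{equation}\label{PP}
C_\delta^{-n}|\tilde D_n|\le|\det P_U\det P_V|
\le\exp\{n^2(\tilde u+2\delta)+O(n)\}\;.
\end{equation}
The upper bound already gives $u\le\tilde u$.

It also gives $|\det\tilde X|\ge\ee^{-3\delta n^2}$ for large $n$. So at most
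$4\sqrt\delta\,n$ singular values of $\tilde X$ are below
$\ee^{-\sqrt\delta\,n}$. The $j$-th singular value of $X-\tilde X$ is at most
$C\ee^{-cj}$, uniformly in $\delta$, since $\cK-\tilde\cK$ is holomorphic near
$\overline U\times\overline V$. By Weyl's inequalities, all but
$k\le C\sqrt\delta\,n$ singular values of $X$ exceed
$\frac12\ee^{-\sqrt\delta\,n}$.

Raise the remaining ones to this value. This changes $M_n$ by a matrix of rank
at most $k$ and norm at most $\ee^{Cn}$. By the lower bound in \eqref{PP}, the
new determinant is at least $\exp\{n^2(\tilde u-C\sqrt\delta)\}$. Expanding it
in minors of $M_n$, we get
\[
\max_{j\le k}\|\Lambda^{n-j}M_n\|\ge\exp\{n^2(\tilde u-C\sqrt\delta)\}\;,
\]
with $C$ independent of $\delta$. Take $n=N'$, with $\varepsilon$ a
sufficiently large multiple of $\sqrt\delta$, and let $\delta\to0$.
Lemma~\ref{L2} gives $u(x)\ge\tilde u$.

Thus $u=\tilde u$ almost everywhere on each slice of $\cE$. A subharmonic or
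plurisubharmonic function which equals a continuous one almost everywhere
equals it everywhere, so \eqref{Fell} holds for both limits. Only the last term
of \eqref{Fell} contributes to the Laplacian in $\log x$. This gives the
density of zeros, and Theorem~\ref{T2} is proved.

\section{The zeros near positive weights}

The support of $\mathcal T$ is the set of points near which $F$ is not
pluriharmonic. By Theorem~\ref{T2} it contains the antiferroelectric regime.
Since it is closed, it remains to treat $\Delta>1$ and $|\Delta|<1$.

In these two regimes $F_N$ converges pointwise to a known function $f$. For
$\Delta>1$ one has $f=\log\max(\sa,\sb)$ \cite{BL1}. For $|\Delta|<1$ put
$\eta=\pi/2-\gamma$ and $\lambda=\pi/2+\zeta\gamma$ in \eqref{par}, with
$0<\gamma<\pi/2$ and $|\zeta|<1$. Then \cite{BF}
\begin{equation}\label{fdis}
f=\log\frac{\pi\,\sa\sb}{2\gamma\cos(\pi\zeta/2)}\;.
\end{equation}
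Hartogs' inequality gives $F\ge f$ at these points. On the other hand
$|Z_N(\sa,\sb,\sfc)|\le Z_N(|\sa|,|\sb|,|\sfc|)$, so that
$F\le f(|\sa|,|\sb|,|\sfc|)$ nearby. Hence $F=f$ at positive weights in both
regimes.

Near a ferroelectric point, say with $\sa>\sb$, this shows that
$F-\log|\sa|$ attains its maximum. It is therefore constant, and the point is
not in the support of $\mathcal T$.

For the disordered regime we first show that, at the single value
$\Delta=-1/2$, the analytic continuation of \eqref{fdis} is too small. We then
transport this fact to all other values of $\Delta$.

\begin{proposition}\label{P2}
Let $\gamma=\pi/6$. For almost every complex $\zeta$ with $|\Re\zeta|<1$ we
have $\liminf F_N>\Re f$.
\end{proposition}

\begin{proof}
Here $q=\ee^{-2\pi\ii/3}$ and $0<\arg x<2\pi/3$, and we may assume $|x|\ne1$.
Put $X=x^3$ and $\kappa_N=D_{N+1}/D_N$. By \eqref{ZD} and \eqref{fdis}, it
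suffices to prove that for almost every $x$
\begin{equation}\label{goal}
\liminf\frac1N\log|\kappa_N|>\log\frac{9|x|^2}{|X-1|^2}\;.
\end{equation}
The function $D_N$ has $O(N^2)$ zeros. By the Borel--Cantelli lemma we may
assume that no $D_N$ vanishes at $x$, and that for large $N$ the zeros of
$D_{N+1}$ are at distance at least $N^{-2}$ from $x$.

\emph{A Pad\'e problem.} Let $p$ be a principal part of order $N+1$ at $1$,
with top coefficient $\tau\ne0$, such that $J_Np=0$. Put $S=Tp$. Then
$(z-x)^{-N}S(z)$ is $\tau/D_N$ times the determinant \eqref{inh} of size $N+1$,
taken at $\mathbf z=(x,\dots,x,z)$ and $\mathbf w=(1,\dots,1)$. The first
inequality in \eqref{KPineq} gives
\begin{equation}\label{Sbound}
|S(z)|\le C|\kappa_N\tau|\,|z-x|^N\qquad\text{for }|z-x|\le N^{-4}\;.
\end{equation}
Since $S(z)+S(qz)+S(q^2z)=0$ and $S(\infty)=0$, we can write, with $w=z^3$,
\[
(w-1)^{N+1}S(z)=zP(z)\;,\qquad P(z)=A(w)+zB(w)\;,
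\]
where $A$ and $B$ are polynomials of degree at most $N$. The polynomial $P$
vanishes to order at least $N$ at $z=x$, and to order at least $N+1$ at $z=q$.
Also $|P(1)|=3^{N+1}|\tau|$. Neither $A$ nor $B$ is identically zero. The
Wronskian is a polynomial in $w$ of degree at most $2N$, so
\[
W:=A\,\partial_zP-P\,\partial_zA=(w-1)^N(w-X)^{N-1}\,\ell(w)\;,
\]
where $\ell\not\equiv0$ has degree at most one.

Let $H(w)=|A|^2+|w|^{2/3}|B|^2$, and choose $\tau$ so that
$\max_{|w|\le1}H=1$. Pass to a subsequence which realizes the lower limit in
\eqref{goal}, and along which
\[
\frac1{2N}\log H\to m\quad\text{in }\loc\;,\qquad
\frac1N\log\|\ell\|\to l\in[-\infty,\infty)\;.
\]
The function $m$ is subharmonic and $m\le\log^+|w|$, so its Riesz mass is at
most one. We have $3^{N+1}|\tau|\le\sqrt{2H(1)}$. Estimating $W$ on the circle
$|z-x|=N^{-4}/2$ by means of \eqref{Sbound}, we also get
\[
|\kappa_N\tau|\max_{|z-x|\le N^{-4}}\sqrt H\ge N^{-C}\,\|\ell\|\,(3|x|^2)^N\;.
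\]
Provided that $l>-\infty$, these two bounds and Hartogs' inequality give
\begin{equation}\label{kap}
\liminf\frac1N\log|\kappa_N|\ge\log\frac{9|x|^2}{|X-1|^2}-\frac{a_++a_-}2\;,
\end{equation}
where $a_+=2m(1)-l-2\log|X-1|$ and $a_-=2m(X)-l-2\log|X-1|$. We must show that
$l>-\infty$ and that $a:=a_++a_-<0$.

\emph{The ratio of the two solutions.} The function $\psi=-zB/A$ is
multivalued in $w$. Going once around $w=0$ multiplies it by a nontrivial cube
root of unity. Its spherical length element is $|W|\,|\mathrm dz|/H$, and
\[
-\frac1N\log\frac{|W|}H\to\chi:=2m-l-\log|w-1|-\log|w-X|\;.
\]
Given a smooth foliation by compact curves avoiding $0$, $1$ and $X$, we may
pass to a subsequence for which $(2N)^{-1}\log H$ converges uniformly on almost
every curve. This follows from convergence in $W^{1,1}_{\mathrm{loc}}$. If
$\chi>0$ on such a curve, the spherical length of its image under $\psi$ tends
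to zero.

The chordal distance from $\psi$ to $1$ is $|P|/\sqrt{2H}$. On the branch
$z\approx x$ we have $N^{-1}\log|P|\le\log|w-X|+C$. Hence $\psi\to1$ at those
points of the curves, near $X$, where $m>\log|w-X|+C$. The same holds near
$w=1$ on the branch $z\approx q$. Call such points \emph{good}.

One of the points $1$ and $X$ carries mass less than one, so the good points
have positive measure. If $l=-\infty$, then $\psi$ is asymptotically constant
on almost every circle $|w|=\mathrm{const}$. On a circle through a good point
this contradicts the monodromy of $\psi$. So $l>-\infty$.

As $\psi$ has degree $O(N)$ in $z$, its spherical area is $O(N)$. Therefore
$\chi\ge0$ almost everywhere, and by subharmonicity everywhere. It follows that
$m\ge\frac12\log|w-X|-C$ near $X$, and similarly near $1$. So all points close
to $1$ or $X$ are good.

\emph{A length--area estimate.} Use the coordinates
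$s+\ii\vartheta=\log\frac{w-X}{w-1}$. The function $\chi$ is subharmonic on
this cylinder. If $a=-\infty$ we are done, so let $a$ be finite. Both the
maximum and the mean $\langle\chi\rangle$ over $\vartheta$ equal
$|s|+a_\pm+o(1)$ as $s\to\pm\infty$.

A line $\vartheta=\mathrm{const}$ is a circular arc from $X$ to $1$. If it
avoids $0$ and $\infty$, then $\arg w$ changes along it by less than $2\pi$ in
absolute value. So the branch $z=x$ continues to $z=1$ or $z=1/q$, and never to
$z=q$. Thus $\psi$ has different limits near the two ends. Consequently, for
large $T$ and almost every $\vartheta$, the function $\chi$ vanishes somewhere
on $|s|\le T$. This gives
\[
\int_{-T}^T\langle|\chi_s|\rangle\,\mathrm ds\ge2T+a+o(1)\;.
\]
On the other hand, $h=\langle\chi^2\rangle^{1/2}$ is convex and
$h\le|s|+C$, so $|h'|\le1$. Also $(h^2)''\ge2\langle|\nabla\chi|^2\rangle$.
Therefore
\[
\int_{-T}^T\langle|\nabla\chi|^2\rangle\,\mathrm ds\le h(T)+h(-T)
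\le2T+a+o(1)\;.
\]
Combining the two estimates, we obtain
\[
\int_{-\infty}^{\infty}
\bigl\langle(|\chi_s|-1)^2+\chi_\vartheta^2\bigr\rangle\,\mathrm ds\le-a\;.
\]
If $a\ge0$, this forces $\chi=|s-s_0|$ for some $s_0$. The points $w=0$ and
$w=\infty$ have $s=\log|X|$ and $s=0$, and these values differ. So one of the
two points lies in an open half-cylinder on which $\chi>0$. This half-cylinder
contains a family of loops which separate $0$ from $\infty$ and pass through
good points. This again contradicts the monodromy of $\psi$. Hence $a<0$, and
\eqref{kap} gives \eqref{goal}.
\end{proof}

To transport this result we need an upper bound for real $\zeta\in(-1,1)$ and
complex $\gamma$ in the disc $\Re(\pi/\gamma)>2$. This disc contains the
interval $(0,\pi/2)$. The poles of $\varphi$ are at
$\pi/2\pm\gamma+\pi\Z$. Hence $\varphi(\lambda+s-t)$ is bounded for $s$ and $t$
in the strips
\[
\Bigl|\Re\frac s\gamma+\frac\zeta2\Bigr|<\frac{1-\delta}2\;,\qquad
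\Bigl|\Re\frac t\gamma-\frac\zeta2\Bigr|<\frac{1-\delta}2\;.
\]
As $\delta\to0$, the conformal radii of both strips at the origin tend to
$(2|\gamma|/\pi)\cos(\pi\zeta/2)$. Map the strips onto unit discs, and apply
the inequalities of Cauchy and Hadamard to \eqref{hankel}. This gives, locally
uniformly,
\begin{equation}\label{strip}
\limsup F_N\le\Re f\qquad\bigl(\zeta\in(-1,1),\ \Re(\pi/\gamma)>2\bigr)\;.
\end{equation}

Suppose now that $F$ is pluriharmonic near a disordered point
$(\zeta_0,\gamma_0)$. Moving the point slightly, we may assume
$\gamma_0\ne\pi/6$. The pluriharmonic function $F-\Re f$ vanishes at real
points, so it is odd under complex conjugation. It is also even, because $Z_N$
has real coefficients. Thus $F=\Re f$ in a complex neighbourhood of the point.

Choose a closed disc inside $\Re(\pi/\gamma)>2$ which has $\pi/6$ in its
interior and $\gamma_0$ on its boundary. Choose a function $\xi$, holomorphic
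in this disc and continuous up to the boundary, with $\xi(\pi/6)=\ii$, which is
real on the boundary except on a short arc around $\gamma_0$. For real
$\zeta_1$ near $\zeta_0$ and small $\epsilon>0$, consider the analytic disc
\[
\gamma\mapsto\bigl(\zeta_1+\epsilon\,\xi(\gamma),\ \gamma\bigr)\;.
\]
On it $F_N-\Re f$ is subharmonic. On its boundary $F_N-\Re f\le o(1)$
uniformly: by Hartogs' inequality on the short arc, and by \eqref{strip}
elsewhere. The maximum principle gives $\limsup F_N\le\Re f$ at $\gamma=\pi/6$
and $\zeta=\zeta_1+\ii\epsilon$. These values of $\zeta$ fill an open set,
which contradicts Proposition~\ref{P2}. Theorem~\ref{T3} is proved.

Two questions are left open. We have evaluated $F$ in closed form only on $\cE$
and near the ferroelectric regime; elsewhere it is determined by \eqref{ulim}.
Also, convergence in $\loc(\C^3)$ does not imply convergence on a given complex
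curve, and Theorem~\ref{T1}(i) covers only curves of constant
$\Delta\notin[-1,1]$. The curve $\sa=\sb$, on which $Z_N$ is the weighted
enumeration of alternating sign matrices, seems to need a substitute for
Lemma~\ref{L1}.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

Here we prove Lemma~\ref{L3}. We write $\|R\|=\|R\|_\cL$, and begin with four
elementary facts.

(1) The coefficients of the principal part of $R$ are at most $\ee^{CN}\|R\|$.
Indeed, $(z-1)^{N+1}p$ is a polynomial of degree at most $N$ whose norm on a
fixed circle is controlled. Consequently the through coordinates are at most
$\ee^{CN}\|R\|$ on $O$.

(2) Every $y\in\C^N$ equals $J_N\pi$ for a polynomial $\pi$ of degree at most
$N$, linear in $y$, with coefficients at most $\ee^{CN}|y|$. This follows from
$Tz^k=(1-q^k)z^k$ for $1\le k\le N$, since $x\ne0$.

(3) For $z\in O$ and any vector $v$ there is $R\in\cV$ with $R[z]=v$ and
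$\|R\|\le\ee^{CN}|v|$. Take $((t-x)(t-qx))^N$ times a Lagrange interpolation
polynomial in $t$.

(4) For each $z\in\Sigma$ there is a function $g_z$ on $\C^*/q^\Z$ with a simple
zero at $z$, with $g_z'(z)=1$, and with all other zeros and poles inside the
image of $\D(w_0)$. By Abel's theorem one can take the divisor
$(z)+n\,(w')-(n+1)\,(w_0)$, where $w'=w_0(w_0/z)^{1/n}$ and $n$ is large. For
$z$ off the walls, $|g_z|$ is bounded above and below on $\Gamma$, locally
uniformly in $z$. Multiplication by $g_z$ commutes with $T$, and maps $\cV$
onto $\{R\in\cV:R[z]=0\}$.

Part (a) follows from (1) and (3).

To prove (b), let $R=p+h\in\cV$ with $\|R\|\le1$. Let $h''$ be the part of $h$
formed by the functions \eqref{basis} with $j>KN$. Its through coordinates on
$O$, and their derivatives, are $O(\ee^{-cKN})$. Also
$J_Nh''=O(\ee^{CN-cKN})$. By (2), choose $\pi$ with $J_N\pi=J_Nh''$, and put
$R_1=R-h''+\pi\in\cV$. Fix $K$ so large that $\|R_1\|\le C$ and that, by (a),
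\[
\bigl|\partial_z\,\ell\bigl((R-R_1)[z]\bigr)\bigr|\le\|\ell\|_z\;.
\]
The function $R_1$ is rational, of degree $O(N)$, with poles in a fixed finite
set off $\Gamma$. Hence it satisfies Bernstein's inequality
$\|zR_1'\|\le CN\|R_1\|$. (Cancelling the poles by Blaschke products shows that
its $L^2$ means at distance $1/N$ on either side of $\Gamma$ are at most
$C\|R_1\|$.) Let $g=g_1g_x$ be the product of the functions (4) attached to the
two centres. Then $g\,zR_1'$ belongs to $\cV$, since $g$ restores the order of
the pole at $1$ and of the zero at $x$. As $g$ does not vanish on $O$, we get
\[
\bigl|\partial_z\,\ell(R[z])\bigr|\le CN\,\|\ell\|_z\;,
\]
which proves (b).

For (c), consider a fixed collar of the relevant circle of $\Gamma$. The $L^2$
norm of $R$ is at most $\|R\|$ on one of its boundary circles, and at most
$\ee^{CN}\|R\|$ on the other by (1). The three circles theorem gives the bound
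for $e^*$. For $e$, take the function \eqref{basis} attached to this circle,
with $j=KN$, and normalize it so that the given coordinate equals $1$. Its norm
is at most $C\ee^{CKN\delta}$. For small $\delta$, its other coordinates and
its image under $J_N$ are $O(\ee^{CN-cKN})$. For large fixed $K$ these errors
are removed by (2) and (3) at negligible cost.

The first statement in (d) holds because $\|\omega\|_z$ is the norm of a
holomorphic function with values in an exterior power of $\cV^*$. For the
second, let $v$ be a through vector and $z\in O$. Let
\[
R_{v,z}(t)=\sum_k\frac{v_k\,q^k}{t-q^kz}+\pi(t)\;,
\]
where $k$ runs over the through coordinates, the coordinate $TR$ having index
$0$. The polynomial $\pi$ is chosen by (2) so that $J_NR_{v,z}=0$. This
function satisfies the conditions defining $\cV$, except that its coordinates
have a simple pole at $z$ with residue $v$. Its poles stay away from $\Gamma$,
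even when $z$ crosses the wall. So its class $\Phi_v(z)$ in the Hilbert space
$\cL/\cV$ is holomorphic in $z\in O$, linear in $v$, and of norm at most
$\ee^{CN}|v|$.

For $z$ off the wall, multiplication by $g_z$ maps $R_{v,z}+\cV$ onto
$\{R\in\cV:R[z]=v\}$. Hence $\|v\|_z$ and $\|\Phi_v(z)\|$ agree up to factors
bounded independently of $N$ and $v$. The same is then true for exterior
powers. The logarithm of the norm of the image of $\nu$ under the exterior
power of $\Phi(z)$ is the required subharmonic function.

Finally, in (e) the function $\log A_N$ is subharmonic, and it is at most $CN$
by (1). Repeat the last argument with
\[
R_z(t)=\frac{1}{(t-1)^{N+1}(t-z)}+\pi(t)\;,
\]
which is holomorphic in $z$ also at $z=1$. It shows that $1/A_N(z)$ is
comparable to the norm of a holomorphic $\cL/\cV$-valued function bounded by
$\ee^{CN}$. Near $x$ the same argument applies with
\[
R_z(t)=\frac{\bigl((t-x)(t-qx)\bigr)^N}{(z-qx)^N\,(t-z)}\;.
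\]
This completes the proof of Lemma~\ref{L3}.

\end{document}
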